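# A structural phase transition in granular packs: a proof from statistical geometry and statistical mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an Edwards ensemble of equal spheres in three dimensions at finite resolution. Two spheres either touch or are separated by at least a gap $g$, which may be arbitrarily small, and touching spheres form rigid clusters. States are weighted by volume alone, no lattice or direction is built in, and defects of every size are allowed. We prove that this ensemble has a phase transition which breaks rotational symmetry. At high compactivity the orientational order parameter of the neighbour network is exactly zero. At low compactivity the pack coincides, in regions of any size, with a single close-packed stacking up to an exponentially small fraction of its grains. The granular specific heat is then exponentially small. The proof does not require knowing which of the infinitely many densest stackings is preferred.

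## 1 Introduction

A heap of equal beads can be poured, tapped or sheared into states of quite different density. Bernal proposed to study such heaps by combining geometry with statistical mechanics [1]. Edwards later supplied an ensemble for them, in which volume replaces energy and the compactivity $\chi$ replaces temperature [2].

Aste and Di Matteo [3] applied both tools to experimental and simulated packs. They measured the fraction $p(q)$ of neighbouring pairs with $q$ common neighbours, and a granular specific heat $k=(\bar V-V_{min})/\chi$. Both change abruptly near the packing fractions $0.555$ and $0.645$. They left open whether structural changes in such packs are phase transitions in the proper sense, and identified the lack of a broken symmetry and of an order parameter as the obstacle.

Radin conjectured that the Edwards ensemble has a freezing transition [4]. This is supported by simulations [5] and by the nucleation of crystals in sheared packs [6]. The closest mathematical result is due to Aristoff and Radin [7], who combine proof and simulation for a two-dimensional lattice model. Related proofs of order concern particles on a lattice [8, 9], models with a built-in reference crystal [10, 11], or specially shaped tiles [12]. For thermal hard disks a transition was recently proved in the hyperbolic plane [13].

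In this paper we prove a symmetry-breaking transition for an Edwards ensemble of spheres in continuous three-dimensional space. We know of no earlier proof for such an ensemble. The ensemble is idealized, and we do not determine the packing fraction at the transition.

The main difficulty is that all Barlow packings, the close-packed stackings of triangular layers, have the same density. A ring-shaped defect can enclose a disc of altered stacking. It costs volume in proportion to its perimeter, but changes the entropy of smaller defects in proportion to its area, so the usual Peierls argument fails. We therefore remove defects scale by scale. The hierarchy of isolated islands follows Gács and Durand, Romashchenko and Shen [14]. The idea of removing only defects of small effective weight follows Holický and Zahradník's work on layered spin models [15]. We combine these with a removal rule based on ergodic optimization [16], and with a count showing that stacking faults carry no entropy beyond that of their rims.

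## 2 Model and methods

### 2.1 The ensemble

The spheres have unit diameter. A packing $\omega$ is identified with its set of centres, called grains. Two grains at distance 1 are in contact, and a *cluster* is a connected component of the contact network. We fix a resolution $0<g\le 0.255$ and a length $\Lambda>0$. A *microstate* is a finite packing with two properties:

- (M1) Grains that are not in contact are at distance at least $1+g$.
- (M2) Every cluster is rigid: any sufficiently small displacement that preserves its contacts is a rigid motion.

A single grain is a cluster. The ensemble thus includes unjammed packs of separate spheres, rigid disordered packs with rattlers, and polycrystals.

Each shape of cluster is counted once and divided by its symmetry number, as is usual for clusters [17]. For one or two grains we take this number to be 1. The position of the cluster is integrated with $d^3x/\Lambda^3$ and its orientation is averaged uniformly. This defines a measure $\nu$ on clusters, and the measure $d\omega=\sum_m \nu^{\otimes m}/m!$ on microstates.

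Let $\Omega_N(V)$ be the measure of the microstates with $N$ grains in a cube $U$ of side $L$ and volume $V$. We set

$$Z=\int_{\omega\subset U}z^{N(\omega)}d\omega=\sum_N z^N\Omega_N(V),\qquad \frac1\chi=\lim_{V\to\infty}\frac{\log Z}{V}. \tag{1}$$

The limit exists by superadditivity over cubes separated by corridors of width 2. This is the grand canonical form of the Edwards weight $\Omega_N(V)e^{-V/\chi}$, and large $z$ means low compactivity.

### 2.2 Order parameter and statement of the result

As in [3], two grains are neighbours if their distance is at most $1.255$. Let $v_0=1/\sqrt2$ be the volume per grain at close packing. Let $B(y,R)$ be the ball with centre $y$, radius $R$ and volume $|B_R|$. We use the bond-orientational parameter [18]

$$Q_6(y,R)=\frac{v_0}{6|B_R|}\Big[\sum_{b,b'}P_6(b\cdot b')\Big]^{1/2},\qquad Q_6=\limsup_{R\to\infty}\,\limsup_{V\to\infty}\,\langle Q_6(y,R)\rangle . \tag{2}$$

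Here $P_6$ is the Legendre polynomial, and $b,b'$ are the unit directions of the neighbouring pairs in $B(y,R)$. The average is over the ensemble and over a uniform point $y\in U$.

**Theorem.** *For every $g$ and $\Lambda$ there are $0<z_0<z_1<\infty$ and $c>0$ with the following properties.*

*(a) For $z<z_0$, $1/\chi$ is analytic in $z$ and $Q_6=0$.*

*(b) For $z>z_1$ and for every $R$,*

$$\limsup_{V\to\infty}\Big\langle \min_{\mathcal B}\frac{|(\omega\,\triangle\,\mathcal B)\cap B(y,R)|}{|B_R|}\Big\rangle\le z^{-c}, \tag{3}$$

*where $\mathcal B$ runs over all Barlow packings and $\triangle$ is the symmetric difference. In this regime $1/\chi=v_0^{-1}\log z+O(1)$ and, with $V_{min}=Nv_0$,*

$$Q_6\ge\tfrac{13}{36}-z^{-c},\qquad p(4)\ge1-z^{-c},\qquad k/N\le z^{-c}. \tag{4}$$

In (4), $p(4)$ and $V/N$ are computed from the mean numbers of pairs and grains per unit volume. Below, $C$ and $c$ denote positive constants that depend only on $g$ and $\Lambda$ and may change from line to line.

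## 3 Geometrical study of the dense packs

### 3.1 Perfect grains and defects

A grain is *perfect* if it has twelve contacts arranged as in the face-centred cubic packing (type F) or the hexagonal close packing (type H). The grain and these twelve form its *star*. We use four elementary facts.

**(S1)** No further grain is closer than $\sqrt2$ to a perfect grain, because every direction is within $45^\circ$ of a contact. Its Voronoi cell has circumradius $1/\sqrt2$ and one face for each contact.

**(S2)** Each contact of a perfect grain is an edge of two unit tetrahedra of its star. Two touching perfect grains therefore share a tetrahedron. An F-star is determined by any one of its tetrahedra, and contains four hexagons parallel to its faces. An H-star contains one hexagon, its *equator*, which is parallel to a face of each of its tetrahedra.

**(S3)** A perfect grain on the equator of an H-star is itself of type H with the same equatorial plane, and its star is determined. Indeed, the two tetrahedra on a contact share a face only when the contact is equatorial, and that face lies in the equatorial plane.

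**(S4)** A configuration close to a star which keeps all its 36 contacts is congruent to it. On the unit sphere the contacts bound eight equilateral triangles and six rhombi, so the total area of the rhombi is fixed. Among spherical rhombi of given side only the square has maximal area, so all six remain squares.

A point of space is *good* if there is a grain within distance 2 of it and all such grains are perfect. Otherwise it is *bad*. We write $S$ for the set of cubes of the unit grid that contain a bad point.

We work in two settings. The first is a microstate in $U$, and then $S$ includes only cubes that meet $U$. The second is a *local modification* of a given Barlow packing $\mathcal B$. This is a packing that obeys (M1) and (M2) and equals $\mathcal B$ outside a bounded set. Its infinite cluster is held fixed far away, and each form of that cluster has weight one.

### 3.2 Filling a hole

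**Property 1.** *Let $r\ge10$ and $R\ge100r$, and suppose that the shell $r\le|y-x|\le R$ is good. Then a Barlow packing coincides with $\omega$ on $2r\le |y-x|\le R/20$, and its part inside $B(x,2r)$ is unique. If all of $B(x,R)$ is good, the two coincide on $B(x,R/20)$.*

The version for the whole space is classical [19, Sect. 1.3]. For the shell, let $W$ be the set of grains whose cells meet the smaller shell $2r-2\le|y-x|\le R/20+2$. These grains are perfect and are connected by contacts.

Suppose that two H-grains of $W$ have non-parallel equators. On a path joining them there are two such grains with only F-grains between them. By (S2) their planes meet at the angle $\arccos(1/3)$. The line of intersection then passes within $R/5$ of $x$, so it contains a point $p$ with $|p-x|=R/2$.

Each plane cuts the good shell in a disc or an annulus. By (S3), it carries a triangular lattice of H-grains across this whole section, and one of them is within $1/\sqrt3$ of $p$. By (S1) the two grains so obtained coincide or touch. Since $1/\sqrt3<\sqrt{2/3}$, the second lies in the equatorial plane of the first. This contradicts (S3).

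Hence, by (S2), all stars in $W$ have a hexagon parallel to one plane, and the heights of the grains are multiples of $\sqrt{2/3}$. A plane at such a height meets only those cells of $W$ that are centred on it. Its section with the smaller shell is connected and is covered by regular hexagons, whose centres therefore belong to one triangular lattice. Consecutive lattices nest, and extending them gives the Barlow packing. The same argument applies to the full ball.

For uniqueness, note that every layer passing within distance 2 of $B(x,2r)$ crosses the shell. If one of these layers has type H, the shell fixes the direction of the layers and hence each of them. Otherwise the filling continues a single cubic lattice.

### 3.3 The volume of the defects

**Property 2.** *There is $c_0>0$ such that, in the two settings respectively,*

$$V/v_0-N\ge c_0|S|-CL^2,\qquad N(\mathcal B)-N(\omega)\ge c_0|S| . \tag{5}$$

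The second difference is counted in any region containing the modification.

We use the Hales–Ferguson theorem in its local form [20, Theorems 1.5–1.7]. In a saturated packing, each grain $x$ has a corrected volume $v(x)+A(x)$, where $v(x)$ is its Voronoi volume. The sum of $A$ over a ball of radius $r$ is at most $Cr^2$. The corrected volume is a continuous function on a compact space of local configurations. Its minimum is $v_0$, and this is attained only when the grains within distance $1.255$ of $x$ form an F-star or an H-star.

Take a periodic packing that obeys (M1), and saturate it by adding grains periodically. Fix $\eta\ll g$, and call a grain *distorted* if its neighbours are not within $\eta$ of a star. By compactness, a distorted grain has corrected volume at least $v_0+c$. The sum of $A$ over a period is at most zero. Per period, therefore,

$$V-Nv_0\ \ge\ v_0\,\#\{\text{added grains}\}+c\,\#\{\text{distorted grains}\}.$$

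An undistorted original grain with no added neighbour has all 36 contacts, by (M1). It is then perfect, by (S4). So every bad point is within distance 4 of an added or distorted grain, and the right side is at least $c|S|$.

For the first inequality in (5), repeat $U$ with period $L+2$. For the second, place the modification in a periodic Barlow packing that equals $\mathcal B$ on a large ball, and repeat it with a large period.

### 3.4 The number of defective states

**Property 3.** *In both settings, the states with a prescribed $S$ have measure at most $C^{|S|}$.*

Divide space into cells of diameter $\eta\ll g$. Record the cell of every grain within distance 2 of an imperfect grain, and mark which grains are imperfect. There are at most $C^{|S|}$ records.

Let $\omega$ and $\omega'$ have the same record. Their recorded grains are matched within $\eta$, and by (M1) the matching preserves contacts. We extend it to all grains.

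*The H-grains.* Consider a maximal set of H-grains of $\omega$ connected by equatorial contacts, and call it a sheet. By (S3), each grain on its rim touches an imperfect grain, so its star is recorded. Distances in a star take finitely many values, so the matching acts on this star as an isometry. The outer rim is connected, and touching stars share a tetrahedron. A single isometry $T$ therefore serves for the whole outer rim.

The map $T$ moves the outer rim by at most $\eta$. By convexity, it moves the whole sheet by at most $\eta$. Suppose that $T$ maps the star of a grain $x$ of the sheet onto a star of $\omega'$, and let $y$ be an adjacent grain of the sheet. Then $Ty\in\omega'$ is perfect, since otherwise its partner would be an imperfect grain within $2\eta$ of $y$. By (S3), $T$ also maps the star of $y$ onto that of $Ty$. By induction, and by exchanging $\omega$ and $\omega'$, all H-grains are matched within $\eta$.

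*The F-grains.* Consider next a maximal connected set of F-grains. Each grain on its boundary touches an imperfect grain or an H-grain. Its star is matched by an isometry, with displacement at most $C\eta$. In the first case this follows from the record, and in the second from (S2).

The outer boundary of the union of the Voronoi cells of this set is connected. Two stars whose cells meet share three non-collinear grains. So one isometry again serves for the whole outer boundary, and it moves the set by at most $C\eta$. The same induction applies, because all grains not of type F are already matched. For unbounded sheets or sets, which occur only in the second setting, we start the induction far away with $T$ equal to the identity.

*Counting the shapes.* The record thus determines the contact network. It also determines the exact shape of every connected set of perfect grains together with their stars. A cluster with $m$ imperfect grains contains at most $12m$ maximal sets of this kind. Its realizations are described by $n\le Cm$ real variables, namely the positions of the imperfect grains and one isometry for each set. These variables obey quadratic equations.

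By Milnor's bound [21], such a variety has at most $2\cdot3^{n-1}$ connected components. By (M2), each rigid shape is a whole component, so there are at most $C^m$ shapes. Every finite cluster has an imperfect grain, whose cell is prescribed, so its placements have measure at most $\Lambda^{-3}$. Multiplying over the clusters proves Property 3.

## 4 A statistical mechanics study

### 4.1 Scales and effective weights

Let $z$ be large. Define $L_0$ and the subsequent scales by

$$n_0=\tfrac12c_0\log z=1000\log L_0,\quad L_{j+1}=L_j^{7/4},\quad \ell_j=\frac{L_{j+1}}{20},\quad n_j=2^jn_0,\quad \delta_j=L_j^{-100}. \tag{6}$$

In particular $n_j\ge1000\log L_j$. All estimates below hold uniformly in $j$ once $z$ is large enough.

We shall construct decreasing classes $\mathcal R_j$ of states, where $\mathcal R_0$ contains all of them, and cleaning maps $\mathcal R_j\to\mathcal R_{j+1}$. We prove by induction that the states which are mapped to $\omega\in\mathcal R_j$ by the first $j$ cleanings have total weight

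$$z^{N(\omega)}e^{\Phi_j(\omega)}d\omega,\qquad \Phi_j(\omega)=\sum_{x\in\omega}\varphi_j(x,\omega),\qquad \varphi_j=\sum_{i<j}\psi_i . \tag{7}$$

The functions $\psi_i$ are invariant under isometries and do not depend on $U$. They satisfy

$$0\le\psi_i\le\delta_i,\qquad |\psi_i(x,\omega)-\psi_i(x,\omega')|\le\delta_i\,e^{-r/L_{i+1}}\quad\text{if }\omega=\omega'\text{ on }B(x,r). \tag{8}$$

For $j=0$ there is nothing to prove. Assume (7) and (8) up to level $j$. A change outside $B(x,r)$ then alters $\varphi_j(x,\omega)$ by at most $e^{-r/L_j}$, and also by at most $C(1+r)^{-7}$. By taking limits of large finite pieces, we define $\varphi_j$ on Barlow packings and on their local modifications in $\mathcal R_j$.

### 4.2 The entropy deficit of a stacking

The quantity $\varphi_j$ is the entropy per grain of the defects already removed, and it depends on the stacking. Let $f_j\ge0$ be the supremum of its mean over periodic Barlow packings.

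A *transfer* is an antisymmetric, isometry-invariant function $J(x,y,\mathcal B)$ on the contacts of Barlow packings. We require $|J|\le C_0$, and that a change outside $B(x,r)$ alters $J$ by at most $C_0(1+r)^{-4}$. The transfer is *$j$-admissible* if the *deficit*

$$d_j(x,\mathcal B)=f_j-\varphi_j(x,\mathcal B)+\sum_yJ(x,y,\mathcal B) \tag{9}$$

is always at least $-2\delta_j$. The deficit is constant on each layer. For fixed $J$ we have $|d_{i+1}-d_i|\le\delta_i$. Hence **a $j$-admissible transfer is $i$-admissible for every $i\le j$**.

Admissible transfers exist, with $C_0$ independent of $j$ and $z$. This is a form of the Mañé–Conze–Guivarc'h lemma [16], which we derive in the version needed here.

A Barlow packing seen from a grain is described by the sequence $s\in\{F,H\}^{\mathbb Z}$ of its layer types. Let $\theta$ be the shift, and put

$$u(s)=\sup\Big\{\sum_{m=-n}^{-1}\big[\varphi_j(\theta^ms')-f_j\big]+\sum_{m\ge0}\big[\varphi_j(\theta^ms')-\varphi_j(\theta^ms)\big]\Big\}.$$

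The supremum is over $n\ge0$ and over sequences $s'$ that agree with $s$ at all nonnegative indices. Repeating the block $s'_{-n},\dots,s'_{-1}$ periodically shows that the first sum is at most $C$. The second sum is also bounded, so $0\le u\le C$.

If two sequences agree on $[-n,n]$, we can use the same past for both and split the second sum at $n/2$. Their values of $u$ then differ by at most $C(1+n)^{-6}$. Finally, using $(n+1,\theta s')$ as a candidate for $\theta s$ gives

$$f_j-\varphi_j(s)+u(\theta s)-u(s)\ge0. \tag{10}$$

For a contact between adjacent layers, let $u_{xy}$ be the value of $u$ on the sequence seen from $y$ and read in the direction from $x$ to $y$. Set $J(x,y)=(u_{xy}-u_{yx})/6$, and set $J=0$ within a layer. Averaging (10) over the two directions of reading gives $d_j\ge0$.

In the cubic packing $J=0$, whichever direction of layers is chosen. A ball that contains an H-star fixes this direction. If $B(x,r)$ contains none, then $J(x,y)=O(r^{-6})$. In both cases $J$ has the required locality.

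We extend any transfer to a general state $\omega\in\mathcal R_j$ as follows. For each contact, choose a Barlow packing that contains it and agrees with $\omega$ on a ball about its midpoint, with radius within 1 of the largest possible. Evaluate $J$ in that packing. Formula (9) now defines $d_j(x,\omega)$, which is bounded and satisfies

$$|d_j(x,\omega)-d_j(x,\mathcal B)|\le C(1+r)^{-4}\quad\text{if }\omega=\mathcal B\text{ on }B(x,r). \tag{11}$$

By antisymmetry, $\Phi_j=f_jN-\sum_xd_j$ for finite states.

Let $J$ be $j$-admissible, and write $d_j^+=\max(d_j,0)$. By Property 1, a grain at distance $r$ from the bad points has $d_j\ge-2\delta_j-C(1+r)^{-4}$. Since $(1+r)^{-4}$ is integrable in three dimensions, every finite set $A$ of grains satisfies

$$\sum_{x\in A}d_j\ \ge\ \sum_{x\in A}d_j^+-2\delta_j|A|-C|S| . \tag{12}$$

In the cube $U$ there is a further error $O(L^2)$ from the walls.

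### 4.3 Cleaning

A *$j$-island* is a nonempty set of bad points with diameter at most $L_j$, at distance more than $\ell_j$ from all other bad points. Its *centre* $x$ is the centre of the smallest ball containing it.

Property 1 applies with $r=L_j$ and $R=\ell_j/2$. To *clean* the island is to replace the grains in $B(x,2L_j)$ by the unique Barlow filling. This removes the bad points of the island and changes no others.

The island is *removable* if there exist a Barlow packing $\mathcal B$ and a $j$-admissible transfer $J$ such that

$$\mathcal B\text{ equals the cleaned state on }B(x,8L_j),\qquad d_j(\cdot,\mathcal B)\le L_j^{-3}\text{ on }B(x,4L_j). \tag{13}$$

Allowing any admissible transfer in (13) is essential. An island that fails the test then has a large deficit for every transfer used at a later level.

Let $\mathcal R_{j+1}$ consist of the states of $\mathcal R_j$ with no removable $j$-island. The cleaning map cleans all removable $j$-islands at once.

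Whether a set is a removable $i$-island depends only on the state within distance $2\ell_i$ of it. For $i<j$ this distance is at most $L_j/10$. Distinct $j$-islands are more than $\ell_j$ apart, so cleaning one affects neither the isolation nor the test (13) of another. The cleaning map therefore takes $\mathcal R_j$ into $\mathcal R_{j+1}$. It acts far from the walls, because points more than 2 outside $U$ are bad.

We call the reverse of cleaning one removable island an *excitation* $e$, and require the resulting state $\omega+e$ to lie in $\mathcal R_j$. The preimages of $\omega\in\mathcal R_{j+1}$ are obtained, each exactly once, by adding sets of excitations whose islands are more than $\ell_j$ apart.

By (S2) and (S4), the good shell around an island moves as a rigid body under small displacements that preserve contacts. Condition (M2) therefore splits into separate conditions inside and outside the shell. The measure factorizes as $d\omega\,de$, where $de$ counts the forms of the part attached to the shell and integrates the detached clusters with $\nu$. The symmetry numbers in $\nu$ make this factorization exact.

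### 4.4 The cost of the surviving defects

Take $\omega\in\mathcal R_j$ and any $j$-admissible transfer. Define a *cost* by placing a mass $n_0$ at the centre of every unit cube that contains a bad point, and a mass $d_j^+(x,\omega)$ at every grain.

**Property 4.** *For every bad point $y$ and every $i\le j$, the ball $B(y,L_i/4)$ has cost at least $n_i$.*

For $i=0$ the cube containing $y$ suffices. Assume the claim for some $i<j$.

Suppose first that some bad point $y'$ has $L_i/2<|y'-y|\le2\ell_i$. Then $B(y,L_{i+1}/4)$ contains two disjoint balls of cost at least $n_i$, and $2n_i=n_{i+1}$.

Otherwise the bad points within $L_i/2$ of $y$ form an $i$-island, with centre $x$, which is not removable. Let $\mathcal B$ be the packing given by Property 1. Our transfer is $i$-admissible, so the failure of (13) gives a grain in $B(x,4L_i)$ with $d_i(\cdot,\mathcal B)>L_i^{-3}$. The same bound holds on its whole layer.

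That layer has at least $c\ell_i^2$ grains at distances between $\ell_i/160$ and $\ell_i/80$ from $x$. By (11), each of them has

$$d_j(\cdot,\omega)\ge L_i^{-3}-2\delta_i-C\ell_i^{-4}\ge\tfrac12L_i^{-3}.$$

Their total cost is at least $cL_i^{1/2}$, which exceeds $n_{i+1}$. This proves Property 4.

This cost pays for the entropy of the positions of the defects. By a fixed rule, choose a maximal subset $S_i\subset S$ whose centres are at least $L_i$ apart, and put $N_i=|S_i|$. Let $E$ be the cost of any region that contains the $L_j$-neighbourhood of $S$. Then $E\ge n_0|S|$, and Property 4 gives $E\ge n_iN_i$ for all $i\le j$. Hence

$$I:=3|S|\log(3L_0)+\sum_{i<j}N_i\big[1+3\log(3L_{i+1})\big]\le\frac{E}{1000}\Big[4+6\sum_{i\ge0}(7/8)^i\Big]\le\frac E4 .$$

Given $S_0$, the set $S$ lies among at most $(3L_0)^3N_0$ cubes. Given $S_{i+1}$, the set $S_i$ lies among at most $(3L_{i+1})^3N_{i+1}$ cubes. We sum successively over $S,S_0,\dots,S_{j-1}$, using $\sum_{X\subset Y}t^{|X|}\le e^{t|Y|}$. This gives $\sum e^{-I}\le e^{N_j}$ for fixed $S_j$.

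Now $e^{-E}\le e^{-I}e^{-3n_jN_j/4}$. With Property 3 we obtain, for any fixed $C$ and large $z$,

$$\int_{\omega\in\mathcal R_j,\ S_j\text{ given}}e^{-(n_0-C)|S|-E}\,d\omega\ \le\ e^{-n_jN_j/2}. \tag{14}$$

### 4.5 Closing the induction

The relative weight of an excitation of $\omega\in\mathcal R_j$ is

$$w(e|\omega)=z^{\Delta N}e^{\Phi_j(\omega+e)-\Phi_j(\omega)},$$

where $\Delta N$ is the change in the number of grains. We first show that, for every unit cube $a$,

$$\int_{\text{centre in }a}w(e|\omega)\,de\le\delta_j^2 . \tag{15}$$

Choose one excitation with centre $x\in a$, and take its $\mathcal B$ and $J$ from (13). Every excitation centred in $a$ acts within $B(x,2L_j+2)$, and $\mathcal B+e\in\mathcal R_j$. By the locality of $\varphi_j$, replacing $\omega$ by $\mathcal B$ changes $\log w$ by at most $C$. Moreover,

$$\Phi_j(\mathcal B+e)-\Phi_j(\mathcal B)=f_j\Delta N-\Big[\sum d_j(\cdot,\mathcal B+e)-\sum d_j(\cdot,\mathcal B)\Big].$$

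Here the sums are taken over growing balls. The difference between the two fluxes of $J$ through their boundary tends to zero.

By (11), the grains outside $B(x,4L_j)$ contribute at most $C$. Inside this ball, (13) gives $\sum d_j(\cdot,\mathcal B)\le C$, and (12) bounds the other sum from below. Property 2 gives $\Delta N\le0$ and $z^{\Delta N}\le e^{-2n_0|S|}$. Thus $w\le Ce^{-(n_0-C)|S|-E}$, where $E$ is the cost of $B(x,4L_j)$ in $\mathcal B+e$. Summing (14) over the nonempty sets $S_j$ in this ball gives at most $CL_j^3e^{-n_j/2}$, which proves (15).

Now fix a finite $\omega\in\mathcal R_{j+1}$, and give each excitation an extra factor $t\in(0,1]$. Let $\Xi_t(\omega)$ be the total weight of the preimages of $\omega$, divided by $z^{N(\omega)}e^{\Phi_j(\omega)}$. Assign each excitation to the grain of $\omega$ nearest to its centre, sharing ties equally. Let $m_x$ be the number assigned to $x$. Differentiation in $t$ gives

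$$\log\Xi_1(\omega)=\sum_{x\in\omega}\psi_j(x,\omega),\qquad \psi_j(x,\omega):=\int_0^1\langle m_x\rangle_t\,\frac{dt}{t}. \tag{16}$$

This is (7) at level $j+1$. By (15), $0\le\psi_j\le C\delta_j^2\le\delta_j$.

It remains to prove the locality in (8), for which we use Dobrushin's coupling method [22]. Each unit cube $a$ holds at most one centre. Given all other excitations, its law has weight 1 for being empty and weight $t\,w(e|\tilde\omega)\,de$ otherwise. Here $\tilde\omega$ is $\omega$ with the other excitations added.

If two such states agree within distance $r\ge2\ell_j$ of $a$, they admit the same excitations in $a$. The values of $\log w$ then differ by at most $Cr^3e^{-r/(3L_j)}\le e^{-r/\ell_j}$. Together with (15), this shows that for every $r\ge0$ the two conditional laws differ in total variation by at most $Ct\delta_j^2e^{-r/\ell_j}$.

Let $\omega=\omega'$ on $B(x,r)$. Run the two stationary heat-bath chains, updating the same cube in both and coupling each update optimally. Let $\pi_a$ be the limit superior in time of the probability that they disagree in $a$. Then

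$$\pi_a\le Ct\delta_j^2\Big[e^{-(r-|a-x|)/(2\ell_j)}+\sum_{a'}e^{-|a-a'|/\ell_j}\pi_{a'}\Big].$$

Only finitely many cubes can hold a centre, so $M=\max_a\pi_ae^{(r-|a-x|)/(2\ell_j)}$ is finite. The inequality gives $M\le Ct\delta_j^2+C\delta_j^2\ell_j^3M$, and hence $M\le Ct\delta_j^2$.

Since $m_x$ involves only cubes within a bounded distance of $x$, (16) yields

$$|\psi_j(x,\omega)-\psi_j(x,\omega')|\le C\delta_j^2e^{-r/(2\ell_j)}\le\delta_je^{-r/L_{j+1}} .$$

The induction is complete.

## 5 Granular temperature and the density of defects

Fix $j$ and a $j$-admissible transfer. In this section the terms $O(L^2)$ may depend on $j$ and $z$.

Choose a periodic Barlow packing in which the mean of $\varphi_j$ is at least $f_j-\delta_j$. Keep the stars of all grains whose cells meet the cube of side $L-4$ concentric with $U$. They form a rigid cluster with no islands, so this state belongs to $\mathcal R_j$. Its small translations and rotations inside $U$ have measure at least $cL^{-3}$. By (7),

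$$Z\ge (ze^{f_j})^{V/v_0}\,e^{-C\delta_jV-O(L^2)}. \tag{17}$$

In the other direction, (5) and (12) give, for every $\omega\in\mathcal R_j$ in $U$,

$$z^Ne^{\Phi_j}=(ze^{f_j})^Ne^{-\sum d_j}\le(ze^{f_j})^{V/v_0}\,e^{C\delta_jV+O(L^2)}\,e^{-(n_0-C)|S|-E}. \tag{18}$$

Here $E$ is the cost of the $2L_j$-neighbourhood of $U$. The cubes outside $U$ contribute only $O(L^2)$ to it.

At $j=0$, equations (14), (17) and (18) give $1/\chi=v_0^{-1}\log z+O(\delta_0)$.

For general $j$, let $\omega^{(j)}$ be the random state after $j$ cleanings. The unknown number $f_j$ cancels between (17) and (18). Summing (14) over $S_j$, we obtain

$$\big\langle e^{n_jN_j(\omega^{(j)})/4}\big\rangle\le e^{C\delta_jV+O(L^2)}\,(1+e^{-n_j/4})^{CV}.$$

Since $e^{-n_j/4}\le\delta_j$, Jensen's inequality gives

$$\limsup_{V\to\infty}\frac{\langle N_j(\omega^{(j)})\rangle}{V}\le C\delta_j=CL_j^{-100}. \tag{19}$$

## 6 Changes in order between the loose and the dense regime

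We first treat the dense regime. Each cleaning at level $i$ adds or removes at most $CL_i^3$ grains. Every $i$-island has its own element of $S_i$, so at most $N_i(\omega^{(i)})$ islands are cleaned. By (19), for every $j$,

$$\limsup_{V\to\infty}\frac{\langle|\omega\,\triangle\,\omega^{(j)}|\rangle}{V}\le C\sum_iL_i^3\delta_i\le CL_0^{-97}. \tag{20}$$

Fix $R$, and take $j$ with $L_j\ge20R$. By (19), the probability that $B(y,L_j)$ contains a bad point of $\omega^{(j)}$ is at most $CL_j^{-97}+o(1)$. If it contains none, Property 1 shows that $\omega^{(j)}$ equals a Barlow packing on $B(y,R)$. The left side of (3) is therefore at most $CL_0^{-97}+CL_j^{-97}$. Since $L_0$ is a fixed positive power of $z$, this proves (3), with a bound independent of $R$.

In a Barlow packing, half of the bonds lie in the layers. The other half make an angle $\vartheta$ with the normal, where $\cos^2\vartheta=2/3$. The mean of $P_6(\cos\vartheta)$ over all bonds is thus

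$$\frac12\Big(-\frac5{16}-\frac{59}{144}\Big)=-\frac{13}{36},$$

whatever the stacking. By the addition theorem for spherical harmonics, the square root in (2) is at least $|\sum_bP_6(b\cdot n)|$ for any unit vector $n$. Each altered grain affects a bounded number of bonds, so (3) gives the first bound in (4), after decreasing $c$.

Every neighbouring pair in a Barlow packing has four common neighbours, which gives the second bound. Equation (3) also gives $V/N-v_0\le Cz^{-c}$. Hence $k/N\le Cz^{-c}\log z$, which gives the third bound and completes part (b).

We now turn to the loose regime. A cluster of $n$ grains can be recorded, to precision $\eta$, along a spanning tree in at most $C^n$ ways. This record fixes its contact network, so Milnor's bound leaves at most $C^n$ rigid shapes.

Call two clusters incompatible if they come closer than $1+g$. The $n$-grain clusters incompatible with a given cluster $K$ have $\nu$-measure at most $|K|C^n$. For small $|z|$ it follows that

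$$\int_{K'\text{ incompatible with }K}|z|^{|K'|}e^{2|K'|}\,\nu(dK')\le|K| .$$

This is the Kotecký–Preiss criterion in its continuum form [23], with a spare factor $e^{|K'|}$ that controls the diameter of $K'$. It implies that $1/\chi$ is analytic in $z$. It also implies that the bulk correlations converge to isometry-invariant limits, with exponentially decaying truncated parts.

Each sum of spherical harmonics $\sum_bY_{6m}(b)$ over $B(y,R)$ then has mean zero and variance $O(R^3)$. So $\langle Q_6(y,R)\rangle=O(R^{-3/2})$ in the limit of large $V$, and $Q_6=0$. This proves part (a).

Part (b) remains true if we also require every grain farther than 10 from the walls to be locally jammed by its contacts. Perfect grains satisfy this condition, so cleaning preserves it, and the state used in (17) obeys it. Its only effect is to discard some excitations by a local, isometry-invariant rule, which leaves all the estimates valid.

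## 7 Conclusions

We have proved that an Edwards ensemble of equal spheres in three dimensions has a phase transition, at every positive resolution $g$.

**(i)** The *geometrical* result is that the neighbour network has an order parameter and a broken symmetry. The parameter $Q_6$ vanishes identically at high compactivity and is at least $13/36-z^{-c}$ at low compactivity, so it cannot be analytic throughout the range between them. In the dense phase, almost all grains in a region of any size belong to one Barlow packing.

**(ii)** The *statistical mechanics* result is that the defects remain dilute on every scale, despite the infinite degeneracy of the densest states. The specific heat per grain and the fractions $p(2)$, $p(3)$ and $p(5)$ are exponentially small in $1/\chi$. This gives a quantitative form to the freezing of degrees of freedom described in [3].

Several questions remain open. The proof does not locate the transition, determine its order, or show that it is unique, so it does not identify it with either packing fraction observed in [3]. The threshold $z_1$ depends on $g$ through a compactness argument and is not explicit. Condition (M1) excludes small elastic strains, and the result therefore covers neither $g=0$ nor thermal hard spheres.

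## References

1. J.D. Bernal, Proc. R. Soc. Lond. A **280**, 299 (1964)
2. S.F. Edwards, R.B.S. Oakeshott, Physica A **157**, 1080 (1989)
3. T. Aste, T. Di Matteo, arXiv:0806.4022 (2008)
4. C. Radin, J. Stat. Phys. **131**, 567 (2008)
5. Y. Jin, H.A. Makse, Physica A **389**, 5362 (2010)
6. F. Rietz, C. Radin, H.L. Swinney, M. Schröter, Phys. Rev. Lett. **120**, 055701 (2018)
7. D. Aristoff, C. Radin, J. Math. Phys. **51**, 113302 (2010)
8. A. Mazel, I. Stuhl, Y. Suhov, arXiv:2112.14250
9. A. Barg, Q. He, G. Wang, arXiv:2610.11042 (2026)
10. M. Heydenreich, F. Merkl, S.W.W. Rolles, Electron. J. Probab. **19**, no. 57 (2014)
11. A. Giuliani, F. Theil, J. Eur. Math. Soc. **24**, 3505 (2022)
12. L. Bowen, R. Lyons, C. Radin, P. Winkler, Phys. Rev. Lett. **96**, 025701 (2006)
13. L. Bowen, M. Michelen, W. Perkins, arXiv:2607.23873 (2026)
14. P. Gács, J. Stat. Phys. **103**, 45 (2001); B. Durand, A. Romashchenko, A. Shen, J. Comput. Syst. Sci. **78**, 731 (2012)
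15. P. Holický, M. Zahradník, *Stratified low temperature phases of stratified spin models: a general Pirogov–Sinai approach*, preprint
16. O. Jenkinson, Ergodic Theory Dynam. Systems **39**, 2593 (2019)
17. M. Holmes-Cerfon, Annu. Rev. Condens. Matter Phys. **8**, 77 (2017)
18. P.J. Steinhardt, D.R. Nelson, M. Ronchetti, Phys. Rev. B **28**, 784 (1983)
19. T.C. Hales, *Dense Sphere Packings* (Cambridge University Press, 2012)
20. T.C. Hales, Ann. Math. **162**, 1065 (2005)
21. J. Milnor, Proc. Amer. Math. Soc. **15**, 275 (1964)
22. R.L. Dobrushin, Theory Probab. Appl. **15**, 458 (1970)
23. R. Kotecký, D. Preiss, Commun. Math. Phys. **103**, 491 (1986); D. Ueltschi, Moscow Math. J. **4**, 511 (2004)
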